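\documentclass[12pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs,enumerate,times}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newcommand{\lo}{\underline{\theta}}
\newcommand{\hi}{\bar{\theta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{Dynamic Reward Design with Persistent Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal uses nonnegative payments to reward an agent for observable work. The agent's private cost follows a Markov process. For independent costs, Liu (2025) gives conditions under which an agent who starts working never stops, and conjectures that persistence strengthens this pattern. We show that arbitrarily weak persistence can break the pattern, and we identify what replaces it. For a class of processes that includes autoregressive and renewal costs, and under a bound on cost dispersion, every mechanism is dominated by one in which an agent who works twice in a row works until the end. All earlier work consists of isolated trial periods. Without the bound, the final streak still covers all but a bounded expected number of periods, however long the horizon, when costs are positive and mean-reverting and work is strictly efficient. The proofs retain every incentive constraint and do not use the first-order approach.
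\end{abstract}

\section{Introduction}

Suppose a delivery platform is designing next week's bonus for a courier. It sees whether he works, but not what working costs him, and it cannot charge him anything. His costs tend to last: a courier whose child is ill on Monday will probably find Tuesday difficult too. Should the platform pay only for an unbroken streak? Should it let him take days off after he has started? If so, at what point should it stop letting him?

Liu (2025) introduced this problem, called dynamic reward design, and solved it for costs that are independent across periods. Under a bound on cost dispersion, the best deterministic mechanism lets the agent start work and then keeps him working until the end. This explains the streak bonuses of ride-sharing platforms and loyalty programs without appealing to habits or competition. Liu leaves persistent costs open and conjectures that they make consecutive working more pronounced.

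Persistence adds a serious difficulty. With nonnegative payments, participation constraints can bind at any history. With persistent types, nonlocal incentive constraints can bind as well, and the first-order approach often fails even when payments are unrestricted (Battaglini and Lamba, 2019). We therefore know in advance neither which participation constraints matter nor which incentive constraints do.

This paper makes two contributions. First, we answer Liu's question for a broad class of Markov processes. One period of work no longer commits the agent to a streak, but two periods in a row do. Second, we develop a way to improve an arbitrary mechanism without locating any binding constraint. It requires no condition on the initial distribution of costs, and it allows the agent to combine misreporting with quitting.

\subsection{Discussion of intuition}

Two forces govern the timing of work. The agent's initial information says more about his near-term costs than about his distant ones. Early work therefore carries the most information rent, and the principal would like a high-cost agent to shirk first and work later. However, an agent who has not yet worked is owed little, so he will quit when a later cost turns out to be high. To bind him, the principal must hold back pay for work he has already done. This calls for early work.

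The compromise is to have him work once, take a break, and then work for good. For example, let there be six periods, and let work be worth $36$ to the principal. The cost is $20$ or $30$ with equal probability. In each period it is kept with probability $1/2$ and redrawn otherwise. Table~\ref{tab:example} shows an optimal mechanism, obtained from Theorem~\ref{thm:two}.

\begin{table}[ht]
\centering
\begin{tabular}{ccccc}
\toprule
Plan & Period 1 & Period 2 & Periods 3--6 & Payment\\
\midrule
A & work & work & work & \$154.84\\
B & work & work & work & \$152.34\\
B & work & shirk & work & \$132.34\\
\bottomrule
\end{tabular}
\caption{An optimal mechanism with a break. Other patterns earn nothing.}
\label{tab:example}
\end{table}

An agent with a low initial cost takes plan A. An agent with a high initial cost takes plan B, and skips period 2 if his cost is still high. The principal earns $56.41$. No mechanism that forbids breaks earns more than $56.16$.

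Why should a second period of work end the breaks? After the first, the principal already holds a deposit. Suppose a contract asks for work today and allows shirking later. She can let the agent shirk more today and reduce all later shirking proportionally. At the right exchange rate, this raises surplus, leaves him indifferent, and makes the contract no more attractive to any other type.

The obstacle is that today's work would have added to the deposit, and a long horizon may exhaust any fixed deposit. We overcome it by spreading the added work over randomly chosen future periods. Each such period refills the deposit, so the amount needed at the outset does not grow with the horizon.

\subsection{Overview of the main results}

Theorem~\ref{thm:main} shows that, under a dispersion bound, every mechanism is dominated by a \emph{trial-and-streak mechanism}. Its work pattern consists of isolated trial periods followed by one final streak. The theorem also bounds how close together the trial periods can be. When work is strictly efficient and shocks strictly decay, every optimal mechanism has this form.

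Theorem~\ref{thm:sharp} shows that trial periods cannot be dispensed with. Take Liu's model with a regular cost distribution, and let the cost repeat with any probability $\rho\in(0,1)$. For every horizon of at least two periods, there is an interval of values of work for which a deterministic mechanism with a break beats every mechanism without one. A similar conclusion holds for a broad class of persistent processes.

Theorem~\ref{thm:two} gives the optimal mechanism in closed form for two cost levels. Theorem~\ref{thm:general} drops the dispersion bound and shows that the final streak starts early regardless of the horizon. Finally, Proposition~\ref{prop:deposits} shows that breaks are unnecessary when the principal can charge a deposit. They arise from persistence and limited liability together.

Section~\ref{sec:model} presents the model and Section~\ref{sec:main} the main result. Section~\ref{sec:solve} explains the method. Section~\ref{sec:properties} contains Theorems~\ref{thm:two} and~\ref{thm:general}, Section~\ref{sec:deposits} allows deposits, and Section~\ref{sec:conclusion} concludes. The Appendix contains all proofs.

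\subsection{Related literature}

The closest paper is Liu (2025). We take from it the model, the view of deferred pay as a deposit, and the idea of moving promised pay between the realizations of a random action. Liu's solution reduces the cost history to the work history, a step that relies on independence.

Dynamic screening with persistent types and unrestricted payments is studied by Courty and Li (2000), Battaglini (2005), Es\H{o} and Szentes (2007), and Pavan, Segal, and Toikka (2014), among others. From the last two papers we borrow the representation of types by independent shocks, the associated imitation strategies, and impulse responses. In our two-level solution, efficiency after the first low report and the decay of rents over time follow Battaglini's logic. The trial period comes from limited liability.

Battaglini and Lamba (2019) document the limits of the first-order approach. Garrett, Pavan, and Toikka (2018) avoid it by perturbing mechanisms within the full set of incentive constraints, and obtain convergence to efficiency for patient players. Our exchange argument is in their spirit. It must also respect the right to quit, and it yields an exact restriction on work patterns at every horizon.

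Krishna, Lopomo, and Taylor (2013) and Kr\"ahmer and Strausz (2024) study liquidity constraints with independent types. Grillo and Ortner (2018) and Krasikov and Lamba (2021) allow persistence. In these papers pay must cover the current cost, so the cost of past work cannot be held as a deposit. Kr\"ahmer and Strausz (2015) show the importance of misreporting followed by withdrawal in sequential screening. Solan, Tabbach, and Zhao (2025) study rewards under correlated costs with two periods, a fixed budget, and no menus.

\section{Model}\label{sec:model}

There are $N\ge2$ periods. In period $t$ the agent (he) works, $x_t=1$, or shirks, $x_t=0$, and the principal (she) sees which. His cost of work $\theta_t\in\Theta=[\lo,\hi]$ is private, where $0\le\lo<\hi$. Write $\Delta=\hi-\lo$. If the total payment is $p$, he receives $p-\sum_t\theta_tx_t$ and she receives $\alpha\sum_tx_t-p$. As in Liu (2025), $\alpha\ge\hi$.

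The first cost has an arbitrary distribution $F_1$. Afterward,
\[
\theta_{t+1}=g(\theta_t,\xi_{t+1}),
\]
where the shocks are i.i.d.\ on a compact metric space $\Xi$, independent of $\theta_1$, and $g:\Theta\times\Xi\to\Theta$ is continuous. The agent sees each shock when it occurs.\footnote{This is immaterial. An agent who sees only his costs can draw shocks from their conditional distribution.}

\begin{assumption}\label{as:process}
For every $\xi$, the function $g(\cdot,\xi)$ is nondecreasing and convex, with slope at most one.
\end{assumption}

We maintain Assumption~\ref{as:process} throughout. It covers independent costs and \emph{autoregressive costs}, $g=\lambda\theta+(1-\lambda)\xi$ with $\xi\in\Theta$ and a fixed or random coefficient $\lambda\in[0,1]$. It also covers \emph{renewal costs}, which are kept with probability $\rho$ and otherwise redrawn from a distribution $F$. Every positively correlated two-state Markov chain is a renewal process. Nonlinear laws such as $g=\max\{\theta-\kappa,\xi\}$, which describes steady recovery from setbacks, are covered too.

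Let $g'$ be the left derivative of $g$ in $\theta$, or the right derivative at $\lo$. The \emph{impulse responses} are $I_{t,t}=1$ and $I_{t,j}=\prod_{i=t}^{j-1}g'(\theta_i,\xi_{i+1})$. Let $R_t(\theta)=E[\sum_{j=t}^N\theta_j\mid\theta_t=\theta]$ be the expected cost of working in all remaining periods, with $R_{N+1}=0$. Three constants summarize the process:
\begin{gather*}
m=\sup_\theta E\Big[\sum_{j=1}^NI_{1,j}\;\Big|\;\theta_1=\theta\Big],
\qquad S=R_1(\hi)-R_1(\lo),\\
\sigma=\sup_{t\ge2,\,\theta,\,\xi}\big\{R_t(g(\theta,\xi))-E\,R_t(g(\theta,\tilde\xi))\big\},
\end{gather*}
where $\tilde\xi$ is a fresh shock. Thus $m$ measures how long a shock lasts, $S$ is the spread of expected total cost, and $\sigma$ is the largest bad surprise in one period. We have $m\ge1$ and $\sigma\le S\le m\Delta$. If costs are mean-reverting, in the sense that $\lambda\equiv E\,g'(\hi,\tilde\xi)<1$, then $m\le1/(1-\lambda)$. All three constants are then bounded independently of $N$.

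\subsection{Principal's optimization problem}

The principal commits to a direct mechanism, which may be stochastic. In period $t$ the agent makes a \emph{feasible} report $r_t$: the first lies in the support of $F_1$, and later ones lie in $g(r_{t-1},\Xi)$. The mechanism then draws a public outcome, which includes a recommended action $x_t$. A history $h_t$ lists the reports and outcomes through period $t$.

After seeing the outcome, the agent obeys or quits. If he quits, he works no more and is paid nothing. Otherwise he receives $p(h_N)$ at the end. Paying at the end is without loss, because deferring a nonnegative payment only makes quitting less attractive. All rules are measurable, and expected payments are finite at every history.

Let $u_t(h_{t-1},\theta_t)$ be the expected payment, net of costs from period $t$ on, of a truthful and obedient agent before the period-$t$ outcome is drawn. Let $v_t(h_t)$ be the same quantity after the draw.

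\begin{definition}
A mechanism is implementable if the following hold at every history.
\begin{itemize}
\item[(IC)] For every feasible $\theta_t$, no strategy of reporting and quitting gives an agent with cost $\theta_t$ more than $u_t(h_{t-1},\theta_t)$.
\item[(IR)] $v_t(h_t)\ge0$.
\item[(LL)] $p(h_N)\ge0$.
\end{itemize}
\end{definition}

For deterministic mechanisms and independent costs, these are Liu's constraints. The principal maximizes her expected payoff $V$ over implementable mechanisms. One option is the \emph{always-working mechanism}, which pays $R_1(\hi)$ for working in every period and earns $V^{\mathrm{aw}}=N\alpha-R_1(\hi)$.

One implementable mechanism \emph{dominates} another if, for every initial cost, it gives the agent the same expected payoff and the principal at least as much. Restricting attention to a class that dominates all mechanisms preserves the principal's value, and the class contains an optimal mechanism whenever one exists.

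\section{Main Result}\label{sec:main}

\begin{definition}
A mechanism is \emph{consecutive} if, with probability one, an agent who works once works in every later period. It is a \emph{trial-and-streak mechanism with spacing $n\ge1$} if, with probability one, an agent who works in periods $s<t$ with $t-s\le n$ works in every period after $t$.
\end{definition}

Call a period of work a \emph{trial period} if the agent shirks at some later date. A consecutive mechanism has no trial periods. Under spacing $n$, trial periods are more than $n$ periods apart. In particular, an agent who works twice in a row never shirks again.

\begin{assumption}\label{as:level}
$\lo\ge2S+4m\sigma$.
\end{assumption}

Like Liu's condition $\lo\ge\hi-E(\theta)$, this asks that one period's pay be large relative to the dispersion of costs, although it is more demanding. It holds for every horizon if $(1-\lambda)\lo\ge6\Delta$ in the autoregressive model with a fixed coefficient, or if $(1-\rho)^2\lo\ge6\Delta$ in the renewal model.

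\begin{theorem}\label{thm:main}
Under Assumption~\ref{as:level}, every implementable mechanism is dominated by a trial-and-streak mechanism. The spacing can be any integer $n\ge1$ such that
\begin{equation}\label{eq:spacing}
\lo\ge2S+(4m+n-1)\sigma.
\end{equation}
If $\alpha>\hi$ and $g'<1$ everywhere, then every optimal mechanism is a trial-and-streak mechanism with this spacing.
\end{theorem}

When \eqref{eq:spacing} holds with $n=N$, there is at most one trial period. The agent waits, works once, takes a break, and then works until the end, where some of these stages may be empty. The dominating mechanism may use lotteries.

The next theorem shows that two periods in a row cannot be reduced to one. Let $\psi(\theta,\theta')=E(\theta'-g(\theta,\tilde\xi))^+$. Call the process \emph{noisy} if, starting from $\theta_1=\hi$, we have $\psi(\theta_{t-1},\theta_t)>0$ almost surely for every $t\ge2$. This says that each realized cost could have been lower. It holds when transitions are atomless, and for renewal costs with $\rho<1$ and atomless $F$.

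\begin{theorem}\label{thm:sharp}
Suppose $\lo\ge S$. In each case below, the always-working mechanism is optimal among consecutive mechanisms, and a deterministic mechanism with a trial period earns strictly more.
\begin{enumerate}[(i)]
\item Costs follow a renewal process with any $\rho\in(0,1)$, and $N\ge2$ is arbitrary. The distribution $F_1=F$ has a continuous positive density $f$ on $\Theta$, with $\theta+F(\theta)/f(\theta)$ strictly increasing. The value $\alpha$ is below, and sufficiently close to, $\hi+1/f(\hi)$.
\item Costs follow any noisy process with $0<\lambda<1$, and $\alpha>\hi$ is arbitrary. The horizon is sufficiently long, and $F_1$ is a suitably chosen distribution with a continuous positive density.
\end{enumerate}
\end{theorem}

Case (i) becomes Liu's model at $\rho=0$, and $\lo\ge S$ implies Liu's dispersion condition. Hence consecutive working can fail at every positive degree of persistence short of perfect persistence, whether or not lotteries are allowed. Adding a constant to $\alpha$ and to all costs leaves $m$, $S$, and $\sigma$ unchanged, so both cases are compatible with Assumption~\ref{as:level}.

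\section{Solving the Dynamic Design Problem}\label{sec:solve}

We improve a given mechanism one period at a time. Section~\ref{sec:substitutes} identifies changes that preserve all incentive constraints. Section~\ref{sec:exchange} constructs a change that moves shirking to the present. Section~\ref{sec:finance} shows how to finance it with a small deposit.

\subsection{Replace one contract at a time}\label{sec:substitutes}

The \emph{contract} $C$ signed by a report $r$ in period $t$ is the part of the mechanism that follows that report. Let $u$ be its truthful payoff and $q$ its probability of work in period $t$. Under truthful play, define
\[
L=E\sum_{j=t}^N(\alpha-\theta_j)(1-x_j),\qquad D=E\sum_{j=t}^NI_{t,j}(1-x_j).
\]
Here $L$ is the surplus lost to shirking, and $D\in[0,m]$ measures the information rent that shirking saves.

\begin{definition}
A contract $C'$ is a \emph{substitute} for $C$ if:
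\begin{enumerate}[(a)]
\item its truthful payoff is $u$ and its loss is at most $L$;
\item for every true cost $z\in\Theta$ and every strategy in $C'$, some strategy in $C$ gives at least as much;
\item it satisfies IR and LL, and it satisfies IC after period $t$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:replace}
In an implementable mechanism, replace any measurable family of period-$t$ contracts by substitutes. The resulting mechanism dominates the original, and it has the same $u_1,\dots,u_t$ and $v_1,\dots,v_{t-1}$.
\end{lemma}

To check (b), we use one particular strategy. An agent \emph{imitates} $r$ if he always obeys and reports the costs that his own shocks would have produced starting from $r$.

\begin{lemma}\label{lem:imitate}
Fix a contract signed by $r$ in period $t$, and a true cost $z\in\Theta$.
\begin{enumerate}[(i)]
\item Imitation gives at least $\ell(z)\equiv u+R_t(r)-R_t(z)+D(z-r)$.
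\item $L\ge(\alpha-r)D+(\alpha-\hi)\,E\sum_{j\ge t}(1-I_{t,j})(1-x_j)$.
\item After the draw, imitation gives at least $v_t-(R_t(z)-R_t(r))^+\ge v_t-S$.
\item If $t<N$ and truthful reporting in period $t+1$ is optimal among strategies that never quit, then for every feasible $\theta_{t+1}$,
\[
-\sigma\le u_{t+1}-(v_t+rx_t)\le S.
\]
\end{enumerate}
\end{lemma}

Convexity makes the bound in (i) valid for every $z$, not only for $z$ near $r$. Part (ii) says that shirking today is the cheapest way to save a given amount of rent.

\subsection{Move shirking to the present}\label{sec:exchange}

Suppose $q>0$, and let $D_+=D-(1-q)\in[0,m-1]$ be the part of $D$ due to future shirking. Set
\begin{equation}\label{eq:parameters}
\eps=\min\{1,q/D_+\},\qquad y=1-q+\eps D_+,\qquad P=u+R_t(r)-Dr,
\end{equation}
with $\eps=1$ if $D_+=0$. Then $y\in[0,1]$, and $y=1$ whenever $\eps<1$. A \emph{blend} of $C$ has the agent shirk today with probability $y$, and multiplies all future shirking probabilities by $1-\eps$. Its key property is that \emph{if it ever asks for work today, it asks for work in every later period.}

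The \emph{one-coin blend} works as follows. If $\eps=1$, the agent shirks today with probability $y$, works afterward, and is paid $P$. If $\eps<1$, he shirks today and one public coin is tossed. With probability $\eps$ he works in all later periods for the payment $P$. Otherwise $C$ is run as it stands, except that today's work is waived.

\begin{proposition}\label{prop:one}
If $u\ge S+m\hi$, the one-coin blend is a substitute for $C$.
\end{proposition}

The reason is that the agent's payoff in the blend is at most an average of $\ell(z)$ and the payoff of a strategy in $C$. Both were already available to him.

\subsection{Finance the exchange}\label{sec:finance}

Proposition~\ref{prop:one} requires a deposit of about $m$ periods' pay, whereas Theorem~\ref{thm:main} has only one period's pay to work with. We therefore toss a new coin in each period.

The \emph{many-coin blend} runs $C$ in the background on the agent's reports. Today he shirks with probability $y$, independently of the background outcome. In each later period he works if $C$ recommends work or if a fresh coin, with success probability $\eps$, succeeds. He is paid $(1-\eps)p+\eps P$, where $p$ is the payment of $C$, plus transfers with conditional mean zero. The transfers move promised pay from outcomes in which he works to outcomes in which he shirks.

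\begin{proposition}\label{prop:many}
If $\lo\ge\sigma/\eps$ and $u\ge S+\sigma/\eps$, the transfers can be chosen so that the many-coin blend is a substitute for $C$. If $\eps=1$, the resulting payment depends only on today's recommendation.
\end{proposition}

Bad news costs the agent at most $\sigma$ per period, and he works with probability at least $\eps$ in each later period. A reserve of $\sigma/\eps$, restored whenever he works, therefore lasts indefinitely. The additional $S$ keeps him from quitting even after a lie. The proof of Theorem~\ref{thm:main} applies this construction to a part of the contract in which work has probability at least $1/2$, so that $\eps\ge1/(2m-1)$.

\section{Properties of the Optimal Mechanism}\label{sec:properties}

\subsection{The optimal mechanism with two cost levels}

Consider renewal costs with $\rho\in(0,1)$, where $F_1=F$ puts probability $\pi\in(0,1)$ on $\lo$ and the rest on $\hi$. A high cost is followed by another with probability $\beta=1-(1-\rho)\pi>\rho$. Define
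\begin{gather*}
\gamma_t=(\alpha-\hi)(1-\pi)\beta^{t-1}-\Delta\pi\rho^{t-1},\qquad
\Gamma=\gamma_1+\sum_{t=2}^N\max\{\gamma_t,0\},\\
V_0=N\big(\alpha-E(\theta_1)\big)-(\alpha-\hi)(1-\pi)\sum_{t=1}^N\beta^{t-1}.
\end{gather*}
The number $\gamma_t$ is the surplus, net of information rent, from period-$t$ work by an agent whose costs have all been high.

\begin{theorem}\label{thm:two}
Suppose $\lo\ge S$. The principal's optimal payoff is $V_0+\max\{\Gamma,0\}$. It is attained by a deterministic mechanism in which the agent works in every period from his first low report on. Before that report:
\begin{enumerate}[(i)]
\item if $\Gamma\le0$, he never works;
\item if $\Gamma>0$, he works exactly in period 1 and in the periods with $\gamma_t\ge0$.
\end{enumerate}
The best consecutive mechanism earns $V_0+\max\{\sum_t\gamma_t,0\}$.
\end{theorem}

Since $\gamma_t/\rho^{t-1}$ is nondecreasing, there is at most one break. A break is strictly better than consecutive working if and only if $\Gamma>0$ and $\gamma_2<0$. In that case the final streak of an agent with only high costs begins in period
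\[
1+\left\lceil\frac{\log\big(\Delta\pi/[(\alpha-\hi)(1-\pi)]\big)}{\log(\beta/\rho)}\right\rceil.
\]
Within this regime, the break lengthens as persistence rises and shortens as the value of work rises. Its length is of order $1/(1-\rho)$ as $\rho\to1$.

\subsection{General optimal mechanism}

We now drop Assumption~\ref{as:level}. Building the deposit may then take several periods of work, but the required amount remains bounded. Let $K=S+m\hi$, and let $T$ be the last period in which the agent shirks, with $T=0$ if he never does.

\begin{theorem}\label{thm:general}
Every implementable mechanism is dominated by one with the following properties.
\begin{enumerate}[(i)]
\item With probability one, an agent who works in a period with $u_t\ge K$ works in every later period.
\item If $\lo>0$, $\alpha>\hi$, and the original mechanism earns at least $V^{\mathrm{aw}}$, then
\[
E(T)\le150\Big(\frac K{\lo}\Big)^2\Big(1+\frac{2S}{\alpha-\hi}\Big).
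\]
\end{enumerate}
\end{theorem}

For mean-reverting costs, the right-hand side is bounded independently of $N$ and $F_1$. A comparison with the always-working mechanism shows that total shirking is bounded in expectation, but it would allow breaks to be scattered over the whole horizon. Part (ii) says that they can all be placed near the beginning.

\section{Extension: Mechanisms with Deposits}\label{sec:deposits}

Suppose now that payments may be negative and that the agent cannot quit after accepting the mechanism. Implementability then requires only $u_1\ge0$ and IC against strategies that never quit.

\begin{proposition}\label{prop:deposits}
When deposits are allowed, every implementable mechanism is dominated by a consecutive mechanism.
\end{proposition}

The principal's problem thus reduces to choosing when work starts and what it pays, whether or not the first-order approach is valid. In this sense Liu's intuition about persistence is correct: by itself, it produces streaks. Limited liability by itself produces them too. They conflict because persistence favors late work and limited liability favors early work.

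\section{Conclusion}\label{sec:conclusion}

Streak rewards survive persistent costs in a modified form. The principal may want isolated periods of work before the streak, because the pay she withholds for them binds the agent. Under a bound on cost dispersion, she never needs to allow a break after two periods of work in a row.

Some questions remain. With a continuum of costs, we determine the form of the work pattern but do not compute the optimal dates or prove that the principal's value is attained. We also do not know how far convexity and Assumption~\ref{as:level} can be relaxed, or whether Theorem~\ref{thm:main} holds when lotteries are forbidden.

\appendix
\section{Proof of Results}

\subsection{Notation for the proofs}

Let $\theta_j^z$ be the period-$j$ cost when the period-$t$ cost is $z$. All such paths use the same shocks, so they are ordered as their starting points are. Since $g'\ge0$ is a subgradient of $g$, induction gives
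\begin{equation}\label{eq:tangent}
\theta_j^z-\theta_j^r\ge I_{t,j}(z-r),
\end{equation}
where $I_{t,j}\in[0,1]$ is computed along the path from $r$. Taking $r=\hi$ gives $R_1(\hi)-R_1(z)\le m(\hi-z)$. Because the process is time-homogeneous and costs are nonnegative, $R_t(\hi)$ is nonincreasing in $t$ and $R_t(\hi)-R_t(\lo)\le S$. In particular, an agent promised a fixed payment of at least $R_t(\hi)$ never gains by quitting from period $t$ on.

We write $q_t$ for the probability of work in period $t$, given the history and the current report. For a contract, $v^1$ and $v^0$ are the means of $v_t$ conditional on work and on shirking today. Recommendations with probability zero are discarded. By definition,
\begin{equation}\label{eq:promise}
u_t=E[v_t\mid h_{t-1},r_t],\qquad
v_t+r_tx_t=E\,u_{t+1}\big(h_t,g(r_t,\tilde\xi)\big)\quad(t<N).
\end{equation}

To \emph{conceal} a period-$t$ contract, for $t<N$, is to show only the recommendation in period $t$ and to reveal the rest of the outcome after the next report. The result is a substitute. Payoffs and losses under truthful play are unchanged, and the agent has fewer strategies. The new values of $v_t$ are $v^1,v^0\ge0$. Truthful reporting in period $t+1$ is optimal for every value of the hidden part, so it is optimal when that part is unknown.

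\subsection{Proof of Lemma \ref{lem:replace}}

\begin{proof}
By (a) and \eqref{eq:promise}, $u_1,\dots,u_t$ and $v_1,\dots,v_{t-1}$ are unchanged. Together with (c), this gives IR, LL, and IC after period $t$. Consider a deviation that begins in period $t$ or earlier. In the original mechanism, the agent can follow it through the period-$t$ report and then use the matching strategy from (b). (All our matching strategies are constructed explicitly and measurably.) The deviation therefore yields no more than his unchanged truthful payoff. Finally, the principal's payoff is surplus minus the agent's payoff, and surplus has not fallen.
\end{proof}

\subsection{Proof of Lemma \ref{lem:imitate}}

\begin{proof}
Imitation generates the same reports and outcomes as truthful play by $r$. Its payoff is therefore
\[
u-E\sum_{j\ge t}(\theta_j^z-\theta_j^r)x_j
=u+R_t(r)-R_t(z)+E\sum_{j\ge t}(\theta_j^z-\theta_j^r)(1-x_j).
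\]
Part (i) follows from \eqref{eq:tangent}. Conditioning the left-hand expression on the outcome, and using the ordering of the paths, gives (iii).

For (ii), take $z=\hi$ in \eqref{eq:tangent} and use $\theta_j^z\le\hi$ to obtain
\[
\alpha-\theta_j^r\ge I_{t,j}(\alpha-r)+(1-I_{t,j})(\alpha-\hi).
\]
Multiply by $1-x_j$, sum, and take expectations.

For (iv), let $\theta'$ and $\theta''$ be feasible in period $t+1$. Type $\theta'$ can report and imitate $\theta''$, so (iii) gives
\[
u_{t+1}(\theta')\ge u_{t+1}(\theta'')-\big(R_{t+1}(\theta')-R_{t+1}(\theta'')\big)^+.
\]
Any two such payoffs thus differ by at most $S$, which gives the upper bound by \eqref{eq:promise}. For the lower bound, average over $\theta''=g(r,\tilde\xi)$. The mean of the subtracted term is at most $\max_\xi R_{t+1}(g(r,\xi))-E\,R_{t+1}(g(r,\tilde\xi))\le\sigma$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:one}}

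\begin{proof}
By \eqref{eq:parameters},
\begin{equation}\label{eq:identities}
y=(1-\eps)(1-q)+\eps D,\qquad \ell(z)=P-R_t(z)+Dz.
\end{equation}
Since $u\ge S+m\hi$ and $Dr\le m\hi$, we have $P\ge R_t(\hi)$. On the branch that pays $P$, reports are irrelevant and no type gains by quitting. On the other branch, $v_t$ is at least its old value and the later constraints are those of $C$. This proves (c).

Fix a true cost $z$ and a strategy in the blend. We may assume that it never quits on the branch that pays $P$. We may also assume that it obeys today on the other branch, because shirking is free and the agent can quit tomorrow. (That branch exists only if $D_+>0$, so $t<N$.) Let $U$ be the payoff in $C$ from obeying today and then following the strategy's plan for that branch. By \eqref{eq:identities}, the payoff in the blend is
\begin{equation}\label{eq:blend}
(1-\eps)U+\eps\,\ell(z).
\end{equation}
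In $C$, the agent can follow this plan with probability $1-\eps$ and imitate $r$ with probability $\eps$. By Lemma~\ref{lem:imitate}(i), he then obtains at least \eqref{eq:blend}. This proves (b).

Under truthful play, $U=\ell(r)=u$. The loss of the blend is $L'=(1-\eps)L+\eps(\alpha-r)D$, so Lemma~\ref{lem:imitate}(ii) gives
\begin{equation}\label{eq:gain}
L-L'\ge\eps(\alpha-\hi)\,E\sum_{j>t}(1-I_{t,j})(1-x_j)\ge0.
\end{equation}
This proves (a).
\end{proof}

\subsection{Proof of Proposition \ref{prop:many}}

\begin{proof}
\emph{Step 1: the blend without transfers or quitting.}
Let $x_j$ be the background recommendation and $x_j'$ the actual one. For $j>t$, the conditional mean of $x_j'$, given the past, the current cost and report, and the background outcome, is $(1-\eps)x_j+\eps$. Today's probability of work is $1-y=(1-\eps)q+\eps(1-D)$.

A strategy that never quits therefore earns \eqref{eq:blend}, where $U$ is its payoff in $C$ when the agent simulates the additional coins privately. The truthful payoff is $u$, and the loss satisfies \eqref{eq:gain}. At a history in period $j>t$, the payoff from such a strategy is $1-\eps$ times its payoff in $C$, plus $\eps(P-R_j(\theta_j))$. Truthful reporting is thus optimal among strategies that never quit.

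\emph{Step 2: the transfers.}
For $j=t,\dots,N$ in turn, add to the final payment an amount determined by $h_j$. Let $u_j'$ be the truthful payoff before the period-$j$ draw, including earlier transfers, and let $q_j'$ be the probability of work. Choose the period-$j$ transfer so that the truthful payoff after the draw is
\begin{equation}\label{eq:target}
v_j'=u_j'+(q_j'-x_j')\,\sigma/\eps.
\end{equation}
The right-hand side has conditional mean $u_j'$. Hence the transfer has mean zero given any history and any current report. It is integrable under every strategy, because the background payoffs are nonnegative and their means grow by at most $\hi+S$ per period, by \eqref{eq:promise} and Lemma~\ref{lem:imitate}(iv).

Future transfers therefore do not affect the expected payoff of any strategy that never quits. The conclusions of Step 1 continue to hold, and $u_j'$ and $v_j'$ are the truthful payoffs in the completed contract.

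\emph{Step 3: the deposit never runs out.}
We show by induction that, at every history,
\begin{equation}\label{eq:invariant}
u_j'\ge S+(1-q_j')\,\sigma/\eps.
\end{equation}
For $j=t$ this follows from $u\ge S+\sigma/\eps$. Given \eqref{eq:invariant}, equation \eqref{eq:target} yields
\[
v_j'\ge S+(1-x_j')\,\sigma/\eps\ge S.
\]
Since $r_j\ge\lo\ge\sigma/\eps$, we have $v_j'+r_jx_j'\ge S+\sigma/\eps$ after either recommendation. Lemma~\ref{lem:imitate}(iv) then gives $u_{j+1}'\ge S+(1-\eps)\sigma/\eps$. As $q_{j+1}'\ge\eps$, this implies \eqref{eq:invariant} for $j+1$.

\emph{Step 4: quitting.}
We have $v_j'\ge S$ everywhere. Thus IR holds, and the final payment $v_N'+r_Nx_N'$ is nonnegative. By Lemma~\ref{lem:imitate}(iii), an agent with any true cost, after any reports, obtains at least zero by imitating his last report. Every strategy is therefore weakly worse than one that never quits. Step 1 now gives (a), (b), and (c).

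If $\eps=1$, the payment before transfers is $P$, and the period-$t$ transfer depends only on $x_t'$. All later transfers are zero because $q_j'=x_j'=1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
Let $K_0=2S+(4m-1)\sigma$. For $t=1,\dots,N-1$ in turn, apply the following operations to every period-$t$ contract of the current mechanism with $u\ge K_0$.

\emph{Operation 1.} Suppose $q>0$. If $q\ge1/2$, let $C$ be the whole contract. Otherwise, let $C$ be the equal mixture of the contract conditioned on work today and the contract conditioned on shirking today. The whole contract then runs $C$ with probability $2q$ and its shirking part with probability $1-2q$. Announcing which component is used gives the agent no useful information.

In both cases, $C$ prescribes work today with probability at least $1/2$. Its payoff is at least $u/2$, because $v^1,v^0\ge0$ and $\max\{v^1,v^0\}\ge u$. Its weight in \eqref{eq:parameters} therefore satisfies $1/\eps\le2m-1$, so
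\[
\lo\ge\sigma/\eps\qquad\text{and}\qquad u/2\ge S+\sigma/\eps.
\]
Replace $C$ by its many-coin blend. By Proposition~\ref{prop:many}, the result is a substitute for the whole contract. Any work it prescribes today is followed by work in every period, for a fixed payment.

\emph{Operation 2.} If work is still possible today and $v^1>u$, lower that fixed payment until $v^1=u$. Add a constant to all payments following shirking today, so that $u$ is unchanged. The fixed payment is now $u+R_t(r)\ge R_t(\hi)$, so no type gains by quitting after a recommendation to work. Every type thus loses the full reduction on that branch and gains at most the added constant on the other. Adding a nonnegative constant preserves the later constraints. The result is a substitute.

\emph{Operation 3.} Conceal the contract. A recommendation to shirk now leaves the agent with $v_t=v^0\ge u$.

By Lemma~\ref{lem:replace}, the final mechanism dominates the original. Later rounds do not change earlier truthful payoffs. They also do not introduce shirking into a contract that prescribes work in all remaining periods, since such a contract has $\eps=1$ and $y=0$. The final mechanism therefore has three properties for $t<N$:
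\begin{enumerate}[(1)]
\item If $u_t\ge K_0$ and $x_t=1$, the agent works in all later periods.
\item If $u_t\ge K_0$ and $x_t=0$, then $u_{t+1}\ge u_t-\sigma$.
\item If $x_t=1$, then $u_{t+1}\ge\lo-\sigma$.
\end{enumerate}
The last two follow from Lemma~\ref{lem:imitate}(iv), using Operation 3 and IR respectively.

Suppose the agent works in period $s$ and next works in period $t\le s+n$. By (2), (3), and \eqref{eq:spacing}, induction gives $u_{s+i}\ge\lo-i\sigma\ge K_0$ for $1\le i\le t-s$. By (1), he works in every period after $t$. Hence the mechanism has spacing $n$.

Finally, suppose $\alpha>\hi$, $g'<1$, and the original mechanism is optimal. No round can strictly raise expected surplus. By \eqref{eq:gain}, almost every contract $C$ replaced on the equilibrium path has no shirking after the current period. For such a contract, $\eps=1$ and $y=1-q$, so its replacement leaves the distribution of work patterns unchanged. Operations 2 and 3 never change that distribution. The original mechanism therefore has spacing $n$ as well.
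\end{proof}

\subsection{Lemma \ref{lem:consecutive} and the proof}

Suppose $F_1$ has a continuous positive density $f_1$ on $\Theta$. Let $\Lambda=F_1/f_1$ and $J(\theta)=\theta+\Lambda(\theta)-\alpha$. Write $D(\theta)$ and $L(\theta)$ for the quantities associated with the contract signed by $\theta$ in period 1.

In an implementable mechanism, Lemma~\ref{lem:imitate}(i) shows that $G=u_1+R_1$ satisfies $G(z)\ge G(\theta)+D(\theta)(z-\theta)$. Thus $G$ is convex and Lipschitz, with $G'=D$ almost everywhere. Since $V=N\alpha-E(L)-E(G)$, integration by parts gives
\begin{equation}\label{eq:virtual}
V-V^{\mathrm{aw}}=E[\Lambda D-L]-u_1(\hi).
\end{equation}

\begin{lemma}\label{lem:consecutive}
Suppose the process is noisy and $N>m$. There is $\delta\in(0,\Delta)$, independent of $F_1$ and $\alpha$, with the following property. If $J\le0$ on $[\lo,\hi-\delta]$ and $J\le(\alpha-\hi)(N-m)/(2m)$ on $\Theta$, then no implementable consecutive mechanism earns more than $V^{\mathrm{aw}}$.
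\end{lemma}

\begin{proof}
Let $\kappa=(N-m)/(2N)$ and $\psi_t=\psi(\theta_{t-1},\theta_t)$. Since the process is noisy, there is $\eta>0$ such that
\begin{equation}\label{eq:noise}
\sum_{t=2}^N\Pr(\psi_t\le\eta\mid\theta_1=\theta)<\kappa/2
\end{equation}
at $\theta=\hi$. For fixed shocks, $\psi_t$ is continuous in $\theta_1$, so the left-hand side is upper semicontinuous in $\theta$. Set $\bar v=\kappa\eta/(2N)$, and choose $\delta\le\bar v/(2m)$ such that \eqref{eq:noise} holds on $[\hi-\delta,\hi]$.

Fix a consecutive mechanism and an initial cost $\theta$. Let $y_1$ be the probability of shirking in period 1, and let $D^0,L^0,v^0$ be the values conditional on that event. Work in period 1 is never followed by shirking, so for almost every $\theta$,
\[
\Lambda D-L=y_1(JD^0-X),\qquad X\equiv L^0-(\alpha-\theta)D^0\ge0.
\]
This is nonpositive when $\theta\le\hi-\delta$. Let $\theta>\hi-\delta$ and $y_1>0$.

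\emph{Case 1: $v^0\le\bar v$.} Condition on shirking in period 1, and let $\tau$ be the first period of work, or $\infty$ if there is none. In period $t\ge2$, a feasible type $z<\theta_t$ obtains at least $q_t(\theta_t-z)$ by reporting and imitating $\theta_t$. On $\{\tau\ge t\}$, equation \eqref{eq:promise} therefore gives $v_{t-1}\ge q_t\psi_t$. By \eqref{eq:promise} and IR, $E[v_{t-1}\one\{\tau\ge t\}]$ is nonincreasing in $t$, and it equals $v^0$ at $t=2$. Hence $E[\psi_t\one\{\tau=t\}]\le v^0$, and
\[
\Pr(\tau\le N)\le\kappa/2+Nv^0/\eta\le\kappa.
\]
By Lemma~\ref{lem:imitate}(ii),
\[
X\ge(\alpha-\hi)(N-m-N\kappa)=(\alpha-\hi)(N-m)/2\ge JD^0.
\]
Thus $\Lambda D-L\le0$.

\emph{Case 2: $v^0>\bar v$.} Type $\hi$ can report $\theta$, quit if told to work in period 1, and imitate $\theta$ otherwise. By Lemma~\ref{lem:imitate}(iii), $u_1(\hi)\ge y_1(v^0-m\delta)\ge y_1\bar v/2$. Hence
\[
\Lambda D-L\le y_1mJ^+\le2mJ^+u_1(\hi)/\bar v.
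\]

Finally, $E(J^+)\le\int_{\hi-\delta}^{\hi}F_1(\theta)\,d\theta\le\delta$. The two cases give $E[\Lambda D-L]\le u_1(\hi)$, and \eqref{eq:virtual} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}

\begin{proof}
We first construct a mechanism with a break. Fix $c<\hi$ and $k\in\Theta$. Let $\phi(\theta)=E(g(\theta,\tilde\xi)-k)^+$ and $P_B=R_1(\hi)-\phi(\hi)$. An agent who reports $\theta_1\le c$ works in all periods for $P_B+\phi(c)$. An agent who reports $\theta_1>c$ works in all periods for $P_B$, except that he shirks in period 2 and gives up $k$ if he reports $\theta_2\ge k$.

We have
\[
P_B-k=R_1(\hi)-E\max\{g(\hi,\tilde\xi),k\}\ge R_1(\hi)-\hi\ge R_2(\lo).
\]
Since $k\ge\lo\ge S$, it follows that $P_B\ge R_2(\hi)$ and $P_B-k\ge\lo+R_3(\lo)\ge R_3(\hi)$. No type gains by quitting after period 1, and the period-2 choice is clearly optimal.

An initial type $z$ values the two contracts at $P_B-R_1(z)+\phi(c)$ and $P_B-R_1(z)+\phi(z)$. Both $\phi$ and $R_1-\phi$ are nondecreasing. Hence the mechanism is implementable, with $u_1(\hi)=0$. By \eqref{eq:virtual},
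\begin{equation}\label{eq:break}
V-V^{\mathrm{aw}}=\int_c^{\hi}E\Big[\big(\Lambda(\theta)g'(\theta,\tilde\xi)-\alpha+g(\theta,\tilde\xi)\big)\one\{g(\theta,\tilde\xi)\ge k\}\Big]dF_1(\theta).
\end{equation}

(i) The process is noisy, and $m=\sum_{i<N}\rho^i<N$. As $\alpha$ rises to $\hi+1/f(\hi)$, the maximum $J(\hi)>0$ of $J$ tends to zero and the set $\{J>0\}$ shrinks to $\hi$. Lemma~\ref{lem:consecutive} therefore applies. With $k=c$, the integrand in \eqref{eq:break} is
\[
\rho J(\theta)-(1-\rho)\int_c^{\hi}(\alpha-z)\,dF(z),
\]
which is positive on $(c,\hi]$ when $c$ is close to $\hi$.

(ii) Choose $M>(\alpha-\lo)/\lambda$. Since $m\le1/(1-\lambda)$, every sufficiently large $N$ satisfies $M\le(\alpha-\hi)(N-m)/(2m)$. Take $\delta$ from Lemma~\ref{lem:consecutive}. Choose a continuous function $\Lambda\le M$ that is positive on $(\lo,\hi]$, equals $\theta-\lo$ near $\lo$, is at most $\alpha-\hi$ on $[\lo,\hi-\delta]$, and equals $M$ at $\hi$. Then
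\[
F_1(\theta)=\exp\Big(-\int_\theta^{\hi}\frac{dz}{\Lambda(z)}\Big)
\]
has a continuous positive density with $F_1/f_1=\Lambda$, and Lemma~\ref{lem:consecutive} applies. With $k=\lo$, the integrand in \eqref{eq:break} is at least $\Lambda(\theta)E\,g'(\theta,\tilde\xi)-(\alpha-\lo)$. This tends to $M\lambda-(\alpha-\lo)>0$ as $\theta\uparrow\hi$. Again \eqref{eq:break} is positive for $c$ close to $\hi$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:two}}

\begin{proof}
\emph{Upper bound.} Fix an implementable mechanism. Let $E^H$ denote expectation over outcomes when every report is $\hi$, and let $\tau$ be the first period of work under these reports. At the resulting histories, put $d_t=u_t(\lo)-u_t(\hi)$ and $d_{N+1}=0$.

The low type can report $\hi$ once and then be truthful. Hence $d_t\ge E^H[\Delta x_t+\rho d_{t+1}\mid h_{t-1}]$, and so
\[
d_t\ge\Delta\,E^H\Big[\sum_{j\ge t}\rho^{j-t}x_j\;\Big|\;h_{t-1}\Big].
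\]
By IR and \eqref{eq:promise}, for $t<N$,
\[
u_t(\hi)\ge E^H\big[(1-x_t)\big(u_{t+1}(\hi)+(1-\rho)\pi d_{t+1}\big)\mid h_{t-1}\big].
\]
Iterating gives $u_1(\hi)\ge(1-\rho)\pi\sum_{t=2}^NE^H[d_t\one\{\tau\ge t\}]$.

Let $Q=\sum_{j=\tau}^N\rho^{j-\tau}x_j$, with $Q=0$ if the agent never works. The event $\{\tau\ge t\}$ is determined by $h_{t-1}$. The agent's expected rent therefore satisfies
\[
u_1(\hi)+\pi d_1\ge\Delta\pi\,E^H\Big[Q\Big((1-\rho)\sum_{t=2}^{\tau}\rho^{\tau-t}+\rho^{\tau-1}\Big)\Big]=\Delta\pi\,E^H(Q).
\]
The expected loss is at least $(\alpha-\hi)(1-\pi)\sum_t\beta^{t-1}E^H(1-x_t)$. Using $\beta^{j-1}\le\beta^{j-\tau}$, we obtain
\[
V\le V_0+E^H\sum_{j=\tau}^Nx_j\gamma_{j-\tau+1}.
\]
Since $x_\tau=1$, the sum is either empty or at most $\Gamma$. In a consecutive mechanism it is a partial sum of $(\gamma_t)$. That sequence changes sign at most once, from negative to nonnegative, so its partial sums are at most $\max\{\sum_{t=1}^N\gamma_t,0\}$.

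\emph{Attainment.} Fix a pattern $x\in\{0,1\}^N$ that is identically zero or has $x_1=1$. Define
\[
d_t=\Delta\sum_{j\ge t}\rho^{j-t}x_j,\qquad w_1=0,\qquad w_{t+1}=w_t+\hi x_t-(1-\rho)\pi d_{t+1}.
\]
An agent who has reported only high costs follows $x$, and receives $w_{N+1}$ if this lasts to the end. If his first low report is in period $t$, he works from then on and receives $P_t=w_t+d_t+R_t(\lo)$. By backward induction, $u_t(\hi)=w_t$ and $u_t(\lo)=w_t+d_t$ after high reports.

If $x=0$, every $w_t$ is zero. If $x_1=1$, summing $d_i-\rho d_{i+1}=\Delta x_i$ gives
\[
w_{t+1}=\hi+(\hi-\pi\Delta)\sum_{i=2}^tx_i-\pi d_{t+1}+\pi\rho d_2\ge\hi-S\ge0.
\]
Also, $P_t\ge\lo+R_{t+1}(\lo)\ge R_{t+1}(\hi)$. Thus IR and LL hold. Before the first low report, the low type is indifferent between the two reports. The high type obtains $\max\{P_t-R_t(\hi),0\}\le w_t$ from a low report, because $d_t\le R_t(\hi)-R_t(\lo)$. Both costs are feasible at every history, so these one-step comparisons imply IC.

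The principal earns $V_0+\sum_tx_t\gamma_t$. The patterns in the theorem attain the first bound, and the two constant patterns attain the second.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}

\begin{proof}
We need one more operation. Suppose a contract in period $t<N$ has $q<1$ and $v^0>\hi+S$. To \emph{decouple} it, recommend work today with probability $q$, independently of the original outcome. Reveal the original outcome after the next report, and continue as it prescribes.

The result is a substitute. Property (a) is immediate. For (c), the expected payoff from period $t+1$ on is $q(v^1+r)+(1-q)v^0\ge r$ after either recommendation, so IR holds. Later IC holds as it does under concealment.

For (b), fix a strategy of type $z$. Let $W$ be the larger of the payoffs from period $t+1$ on of its two continuation plans, counting quitting as zero. The strategy earns at most $(1-q)W+q(W-z)^+$. If $W\ge z$, this is $W-qz$, which the better plan earns in the original contract when he obeys today. If $W<z$, it is at most $(1-q)\hi\le(1-q)(v^0-S)$. In the original contract he secures this amount by quitting when told to work today and imitating $r$ otherwise.

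Now proceed through $t=1,\dots,N-1$. At a contract with $u\ge K$, apply the one-coin blend if $q>0$, and then conceal. At a contract with $u<K$, decouple if $q<1$ and $v^0>\hi+S$, and conceal otherwise. By Proposition~\ref{prop:one} and Lemma~\ref{lem:replace}, the final mechanism dominates the original. No operation introduces shirking into a contract that prescribes work in all remaining periods. This proves (i).

For (ii), consider the final mechanism. Let $Y$ be the expected number of periods of shirking. Since $V\ge V^{\mathrm{aw}}$ and $u_1\ge0$,
\begin{equation}\label{eq:shirking}
(\alpha-\hi)Y\le R_1(\hi)-E\,R_1(\theta_1)\le S.
\end{equation}
For $t<N$, let $Z_t=u_{t+1}-u_t$ and $w=v_t+\theta_tx_t$. Conditional on $(h_{t-1},\theta_t)$, the mean of $Z_t$ is $\theta_tq_t$. By Lemma~\ref{lem:imitate}(iv), $|u_{t+1}-w|\le S$.

We claim that $|Z_t|\le3K$ whenever $q_t\ge1/2$. If $u_t\ge K$, or if the contract was decoupled, then $w$ is the same after every outcome and equals $u_t+\theta_tq_t$. Hence $|Z_t|\le\hi+S\le K$. Otherwise $u_t<K$, $v^1\le2K$, and $v^0\le\hi+S$. Then $-K\le Z_t\le2K+\hi+S\le3K$.

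Set $\kappa=\lo/(36K^2)$ and $\Phi_t=e^{-\kappa u_t}\in(0,1]$. Use $e^{-s}\le1-s+s^2$ for $|s|\le1$. When $q_t\ge1/2$,
\[
E[\Phi_{t+1}-\Phi_t\mid h_{t-1},\theta_t]\le\Phi_t\Big(-\frac{\kappa\lo}2+9\kappa^2K^2\Big)=-\frac{\lo^2}{144K^2}\,\Phi_t.
\]
When $q_t<1/2$, the increase in $\Phi_t$ is at most one, and the expected number of such periods is at most $2Y$. Sum over $t<N$, and use $\Phi_t\ge e^{-1/36}$ when $u_t<K$. This gives
\[
E\,\#\{t<N:q_t\ge1/2,\ u_t<K\}\le149(K/\lo)^2(1+2Y).
\]
By (i), every period up to $T$ is counted in this set, is a period of shirking, or is a period of work with $q_t<1/2$. Each of the last two kinds has expected number at most $Y$. Hence $E(T)\le150(K/\lo)^2(1+2Y)$, and \eqref{eq:shirking} completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop:deposits}}

\begin{proof}
The proof of Proposition~\ref{prop:one} uses the lower bound on $u$ only to ensure IR and LL and to rule out quitting. When deposits are allowed, the one-coin blend is therefore a substitute for every contract with $q>0$, with (c) reduced to IC. Lemma~\ref{lem:replace} holds with the same proof. Apply the blend to all such contracts for $t=1,\dots,N-1$ in turn. In the resulting mechanism, any period of work is followed by work in all later periods.
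\end{proof}

\section*{References}
\begingroup
\small\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

Battaglini, M. (2005). Long-term contracting with Markovian consumers. \emph{American Economic Review} 95, 637--658.

Battaglini, M., and R. Lamba (2019). Optimal dynamic contracting: The first-order approach and beyond. \emph{Theoretical Economics} 14, 1435--1482.

Courty, P., and H. Li (2000). Sequential screening. \emph{Review of Economic Studies} 67, 697--717.

Es\H{o}, P., and B. Szentes (2007). Optimal information disclosure in auctions and the handicap auction. \emph{Review of Economic Studies} 74, 705--731.

Garrett, D., A. Pavan, and J. Toikka (2018). Robust predictions in dynamic screening. Working paper.

Grillo, E., and J. Ortner (2018). Dynamic contracting with limited liability constraints. Working paper.

Kr\"ahmer, D., and R. Strausz (2015). Optimal sales contracts with withdrawal rights. \emph{Review of Economic Studies} 82, 762--790.

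Kr\"ahmer, D., and R. Strausz (2024). Dynamic screening with liquidity constraints. Working paper.

Krasikov, I., and R. Lamba (2021). A theory of dynamic contracting with financial constraints. \emph{Journal of Economic Theory} 193, 105196.

Krishna, R. V., G. Lopomo, and C. R. Taylor (2013). Stairway to heaven or highway to hell: Liquidity, sweat equity, and the uncertain path to ownership. \emph{RAND Journal of Economics} 44, 104--127.

Liu, Y. (2025). Dynamic reward design. arXiv:2511.19838.

Pavan, A., I. Segal, and J. Toikka (2014). Dynamic mechanism design: A Myersonian approach. \emph{Econometrica} 82, 601--653.

Solan, E., A. Tabbach, and C. Zhao (2025). The design of optimal dependency and rewards. arXiv:2512.23115.

\endgroup
\end{document}
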